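# Multidimensional magnetic Schrödinger operator. Full-rank case by spectral averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ivrii's spectral asymptotics, with remainder $O(\mu^{-1}h^{1-d}+\mu^{d/2-1}h^{1-d/2})$, for the Schrödinger operator with a strong magnetic field of full rank and coefficients of finite smoothness. We compare the operator with a model by quasimodes, and compute the model by averaging over translations. Propagation of singularities, Tauberian theorems and the analysis of resonances are not needed.

## 0. Introduction

### 0.1. Preface

Let $d=2r$. Let $A$ be a self-adjoint operator in $L^2(X)$, $X\supset B(0,1)$, which acts on $C_0^\infty(B(0,1))$ as
$$A=\sum_{j,k}P_jg^{jk}(x)P_k+V(x),\qquad P_j=hD_j-\mu V_j(x),\qquad 0<h\le h_0,\quad \mu\ge1 .$$
The coefficients are real, $(g^{jk})$ is positive definite, and $F_{jk}=\partial_jV_k-\partial_kV_j$ is invertible. Let $\pm if_1,\dots,\pm if_r$ be the eigenvalues of $(g^{jk})(F_{kp})$. Put $E_\alpha=\sum(2\alpha_j+1)f_j$ for $\alpha\in\mathbb Z_+^r$, $g=\det(g^{jk})^{-1}$, and
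$$\eta=h/\mu .$$
Let $\Theta=1_{(-\infty,0]}(A)$ have kernel $e(x,y,0)$. The magnetic Weyl density and the remainder are
$$\mathcal N[V]=(2\pi\eta)^{-r}\,\#\{\alpha:\mu hE_\alpha+V\le0\}\,f_1\cdots f_r\sqrt g,\qquad \mathsf R=\Big|\int\big(e(x,x,0)-\mathcal N[V]\big)\psi\,dx\Big| .$$
By a partition of unity, we may take $\psi\in C_0^\infty$ supported near one point $\bar x$.

Under a microhyperbolicity condition, Ivrii [1] proved
$$\mathsf R=O(\mu^{-1}h^{1-d}+\mu^{r-1}h^{1-r}),$$
with additional error terms for less smooth coefficients. For $\mu h\gg1$ his statement concerns the Schrödinger–Pauli operator and contains a correction term. In the numbering of [2], these are Theorems 19.2.16, 19.4.17, 19.5.13, 19.6.25 and 19.6.26.

We reprove them, including the finite-smoothness error terms, as Theorems 4.2, 5.2 and 6.2. Our estimates hold for $A$ itself, so both "framing approximations" of [1] can be taken equal to $A$. They also give the sharp remainder under plain microhyperbolicity, where [1] gives $O(h^{1-d})$.

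Our statements differ from the printed ones in three places.

1. Our correction term for intermediate smoothness is defined differently, and satisfies the same estimates.
2. When a smoothness index is exactly $(2,1)$ and $\mu h\gtrsim1$, we lose a factor $\log|\log\mu|$. The bound in [1] for its own correction term has a double logarithm at this index too (Remark 19.4.16).
3. For $\mu\gg h^{-3}$ the linearized correction of Theorem 19.6.26 is insufficient, and we give a non-linearized one (Remark 6.3).

We do not treat the supplements of [1] on degenerations and spectral gaps.

### 0.2. Dynamics and microhyperbolicity

A *frame* is a $C^1$ choice of canonical linear combinations $\zeta$ of the momenta for the field $F(x)$. In a frame, the operator frozen at $x$ becomes an oscillator $\mathcal A(x)=\operatorname{Op}_{\mu h}(a_x)+V(x)$ in $L^2(\mathbb R^r)$. Here $a_x(\zeta)$ is a positive quadratic form. For $\mu h\le C_0$ our assumption is that, for some frame and some vector $\ell$,
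$$\partial_\ell\mathcal A\ \ge\ \epsilon-C\mathcal A^2\qquad\text{at }\bar x.\tag{M}$$
Here and below $\epsilon$ and $C$ are positive constants independent of $h$ and $\mu$.

For $\mu h\asymp1$, (M) is condition (19.6.16) of [1]. For weaker fields, [1] assumes $V(\bar x)<0$, groups close $f_j$ into clusters $\mathfrak m$, and takes a frame with $a_x=\sum_{\mathfrak m}a_{\mathfrak m,x}(\zeta_{\mathfrak m})$. Its microhyperbolicity condition is the following.

> **(M′)** For all $\tau_{\mathfrak m}\ge0$ with $\sum\tau_{\mathfrak m}=|V(\bar x)|$ there is $\ell(\tau)$ such that $\partial_\ell\big(a_x(\zeta)/|V|\big)>0$ at $\bar x$ whenever $a_{\mathfrak m,\bar x}(\zeta_{\mathfrak m})=\tau_{\mathfrak m}$ for all $\mathfrak m$.

The $\mathfrak N$-microhyperbolicity of [1] implies (M′), and we show that (M′) implies (M).

The size of the remainder has a simple source. The position commutes with $A$ up to $O(h)$. The guiding centre lies within $O(\mu^{-1})$ of the position and commutes with $A$ up to $O(\eta)$. So a cut-off model eigenfunction of energy $\lambda$ falls on the wrong side of $0$ with amplitude at most $\min(1,\ h/|\lambda|,\ \mu^{-1}+\eta/|\lambda|)$. The square of this amplitude has integral $O(\eta)$.

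### 0.3. Regularity assumptions and mollification

Put $\vartheta(\kappa)=\kappa^l(1+|\log\kappa|)^{-\sigma}$, and define $\bar\vartheta$ from $(\bar l,\bar\sigma)$ in the same way. Let $C^{l,\sigma}$ be the corresponding Hölder class, and order the indices lexicographically. As in [1], we assume
$$V\in C^{l,\sigma},\qquad g^{jk}\in C^{\bar l,\bar\sigma},\qquad V_j\in C^{\bar l+1,\bar\sigma},\qquad(\bar l,\bar\sigma)\succeq(l,\sigma)\succeq(1,2).$$
We may suppose $\bar l\le5$.

Fix $M=12$. A function $u$, possibly vector-valued, *has modulus* $\omega$ if for each $\kappa\in(0,1]$ it splits as $u'+u''$ with
$$\|u'\|_\infty+\kappa^M\|u''\|_{C^M}\le C\omega(\kappa).$$
Then $\|u*\Psi_\kappa\|_\infty\le C\omega(\kappa)$ whenever $\Psi\in C_0^\infty$ annihilates polynomials of degree $<M$. Here $\Psi_\kappa$ is the $L^1$-normalized dilate.

The functions with modulus $\vartheta$ form a Besov space $\Lambda^\vartheta$, and $C^{l,\sigma}\subset\Lambda^\vartheta\subset C^1$. We use two standard facts about it.

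- It is a Banach algebra, stable under composition and under inversion of diffeomorphisms. This follows by applying the tame $C^M$ estimates [14, Appendix] to the smooth parts.
- Smooth Fourier multipliers homogeneous of degree zero are bounded on it on a torus. This follows from its Littlewood–Paley description.

We mollify at scale $\varepsilon$ with a real kernel that reproduces polynomials of degree $<M$. For $u\in\Lambda^\vartheta$, the mollification $\tilde u$ satisfies
$$\|u-\tilde u\|_\infty+\varepsilon^M\|\nabla^M\tilde u\|_\infty\le C\vartheta(\varepsilon),\qquad\|\nabla(u-\tilde u)\|_\infty\le C\int_0^\varepsilon\vartheta(\kappa)\kappa^{-2}d\kappa,\tag{0.1}$$
and every $(\varepsilon\partial)^\alpha\tilde u$ is bounded in $\Lambda^\vartheta$.

### 0.4. Plan of the paper

Section 1 chooses coordinates. Sections 2 and 3 compute a monotone model, and Section 4 compares $A$ with it. This already gives the sharp estimate for all $\mu h\le C_0$ and $C^3$ coefficients. Section 5 improves the smoothness terms for weak fields. Section 6 reduces superstrong fields to the case $\mu h\asymp1$.

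The closest method is the stationary approach of Dimassi and Sjöstrand [3], also developed in [4]. It uses an almost analytic translation in the microhyperbolic direction. Dimassi and Duong [5] applied it to smooth potentials and a constant field, after reduction to an effective Hamiltonian; they also use parity. Mikkelsen [6] treats non-smooth magnetic operators by other methods.

We borrow several further ideas.

- Lemma 2.2 is Mourre's differential inequality [7], in the spectral averaging form of [8].
- The extension (2.1) is in the style of Dyn'kin [9].
- The gain of a derivative in Darboux's theorem is due, for Hölder classes, to Bandyopadhyay and Dacorogna [10].
- The operators (1.2) are the Kostant–Souriau operators.
- Sliding windows, complex dilation and Combes–Thomas weights are standard.
- Proposition 6.1 is adiabatic perturbation theory [11], applied to the band studied in [12, 13].

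## 1. Canonical form

### 1.1. One direction suffices

**Proposition 1.1.** *Under* (M′), *a single vector $\ell$ serves for all $\tau$, and* (M) *holds.*

*Proof.* Consider the compact sets
$$\Sigma_{\mathfrak m}=\big\{\nabla_x\big(a_{\mathfrak m,x}(\zeta_{\mathfrak m})/|V|\big)(\bar x):\ a_{\mathfrak m,\bar x}(\zeta_{\mathfrak m})=|V(\bar x)|\big\}.$$
Suppose that the convex hull of their union contains $0$. Then $0\in\sum t_{\mathfrak m}\operatorname{conv}\Sigma_{\mathfrak m}$ for some convex weights $t_{\mathfrak m}$. But $\ell(|V(\bar x)|\,t)$ is positive on $\sum t_{\mathfrak m}\Sigma_{\mathfrak m}$, hence on its convex hull. This is a contradiction, so one $\ell$ is positive on every $\Sigma_{\mathfrak m}$.

Thus $\partial_\ell a\ge(\lambda+\epsilon)a$, where $\lambda=\partial_\ell V/V$. Nonnegative quadratic forms have nonnegative Weyl quantizations, so
$$\partial_\ell\mathcal A\ge(\lambda+\epsilon)(\mathcal A-V)+\lambda V=(\lambda+\epsilon)\mathcal A+\epsilon|V|.$$
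This implies (M). ∎

In particular, the two notions of microhyperbolicity in [1] coincide, which answers Problem 19.2.7 there.

### 1.2. Coordinates

Let $J$ be the standard symplectic matrix.

**Proposition 1.2.** *After a change of gauge, and of coordinates with differential in $\Lambda^{\bar\vartheta}$, the following hold near $\bar x=0$. The $V_j$ are linear, $[P_j,P_k]=i\mu hJ_{jk}$, and in $L^2(dx)$*
$$A=A[c]:=b\,P\cdot\gamma P\,b+V,\qquad c=(b,\gamma,V),\quad b,\gamma\in\Lambda^{\bar\vartheta},\quad V\in\Lambda^\vartheta.$$
*Under* (M), *the constant-coefficient operators $A[c(Y)]$ satisfy*
$$\partial_{Y_1}A[c(Y)]\ge\epsilon-CA[c(Y)]^2\qquad\text{at }Y=0.\tag{1.1}$$

*Proof.* Make $F(0)=J$ by a linear map. Dilate, and cut off the non-affine part of the potential. We may then work on a torus with $F=J+d\alpha$, where $\|d\alpha\|_{\Lambda^{\bar\vartheta}}$ is small.

For $\Phi=\mathrm{id}+u$, the equation $\Phi^*J=F$ reads
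$$d(\iota_uJ)=d\alpha-\tfrac12\sum J_{jk}\,du^j\wedge du^k .$$
The right side is exact. Applying $d^*\Delta^{-1}$ gives a contraction for $du$ on a small ball of $\Lambda^{\bar\vartheta}$, and hence a solution. Multiplication by the square root of the Jacobian gives the stated form, with $b^2\gamma$ the transported metric.

We may assume $\ell\ne0$, since (M) with $\ell=0$ implies (M) for any $\ell$. A linear symplectic map makes $\ell=e_1$. The time-one Hamiltonian flow $\Phi_1$ of a cubic form $S$ satisfies
$$D\Phi_1(0)=I,\qquad \partial_1D\Phi_1(0)=J^{-1}\operatorname{Hess}\partial_1S .$$
The last matrix is an arbitrary element of the symplectic Lie algebra. Choose it so that the frame has zero $\partial_1$-derivative at $0$ in the new coordinates. Then (M) is (1.1), by the Stone–von Neumann theorem. ∎

In these coordinates $\mathcal N[V]=(2\pi\eta)^{-r}\#\{\alpha:\mu hE_\alpha+V\le0\}$. For a function $f$, put $X_f=J^{-1}\nabla f$ and $K_f=f+\mu^{-1}X_f\cdot P$. For any function $u$,
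$$[K_f,P_j]=i\eta\,\partial_jX_f\cdot P,\qquad[K_f,u]=-i\eta\,X_f\cdot\nabla u.\tag{1.2}$$

**Lemma 1.3.** *Locally, $e(x,x,0)\le Ch^{-d}$.*

*Proof.* Use the original coordinates. For $u\in\operatorname{Ran}\Theta$, the function $v(s)=e^{(1-s)A}u$ solves $(\partial_s+A)v=0$ for $0<s<1$, and $\|v(s)\|\le\|u\|$. By Kato's inequality [15], $|v|$ is a subsolution of $\partial_s-h^2\nabla\cdot(g^{jk})\nabla-C$. Moser's bound for subsolutions [16], rescaled by $h$, gives
$$\sup_{(1/2,1)\times B(x,h/2)}|v|^2\le Ch^{-d}\int_0^1\!\!\int_{B(x,h)}|v|^2 .$$
Letting $s\to1$ gives $|u(x)|^2\le Ch^{-d}\|u\|^2$. ∎

## 2. Spectral averaging

### 2.1. Framework

Until Section 6, $\mu h\le C_0$. We work on $\mathbb R^d$ or a flat torus, with a constant field, possibly zero.

Let $\mathcal H^j$, with norm $\|\cdot\|_j$, be the Sobolev spaces built from $P$. Let $\mathcal B$ be the space of functions with bounded derivatives $(h\partial)^\alpha$. Sizes in $\mathcal B$ refer to a fixed large number of these derivatives. A differential operator is $O(\nu)$ if it is a polynomial in $P$ whose coefficients are $O(\nu)$ in $\mathcal B$.

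For use in Section 5 we allow one more coefficient $a$, so that $A[c]=b(P-a)\cdot\gamma(P-a)b+V$. Suppose that $c$, possibly complex, is close in $\mathcal B$ to a real elliptic constant. Then $A[c]+C:\mathcal H^{j+2}\to\mathcal H^j$ is uniformly invertible, by a Neumann series.

Fix even integers $k>d/2+4$ and $m\ge k+M$. Put $\delta=h^{d/2}\delta_x$. The vectors $P^\alpha\delta$, $|\alpha|\le4$, are bounded in $\mathcal H^{-k}$.

**Definition 2.1.** A real family $c(Y)\in\mathcal B$, with $Y$ in a ball of $\mathbb R^n$, is *monotone with modulus* $\omega$ if:

1. it has modulus $\omega$, and $\int_0^1\omega(\kappa)\kappa^{-2}d\kappa\le C$;
2. $c$ and $\nabla_Yc$ are sufficiently close in $\mathcal B$ to a constant 1-jet that satisfies (1.1).

Write $A(Y)=A[c(Y)]$. Since $\|u\|_2\le C(\|A(Y)u\|+\|u\|)$, inequality (1.1) persists for every $A(Y)$, with other constants.

Choose $\Xi\in C_0^\infty(\mathbb R^n)$ with $\int q\,\Xi=q(-ie_1)$ for all polynomials $q$ of degree $\le M$. Define
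$$u(Y,\kappa)=\int u(Y+\kappa v)\,\Xi(v)\,dv,\qquad u^\sharp(Y,\kappa)=\int(v+ie_1)\,u(Y+\kappa v)\,\Xi(v)\,dv.\tag{2.1}$$
The second kernel annihilates polynomials of degree $<M$. So, if $u$ has modulus $\omega$,
$$(\partial_\kappa+i\partial_1)u(Y,\kappa)=\operatorname{div}u^\sharp,\qquad|\partial^\alpha u^\sharp|\le C\omega(\kappa)\kappa^{-|\alpha|},\qquad|\partial^\alpha\nabla u(Y,\kappa)|\le C\kappa^{-|\alpha|}.\tag{2.2}$$

Let $\Gamma$ be the polygon $0\to i\to i-C_1\to-C_1$, with $-C_1$ well below all the spectra. For $z\in\Gamma\setminus0$ and $0\le\kappa\le\kappa_0$, with $\kappa_0$ small, put
$$t=|z|,\qquad\tau=t+\kappa,\qquad R=\big(A[c(Y,\kappa)]-z\big)^{-1}.$$
Integrals in $Y$ are taken over a slightly smaller ball.

### 2.2. Estimates

**Lemma 2.2.** *The norm of $R:\mathcal H^j\to\mathcal H^{j+2}$ is at most $C/\tau$. For $\|\varphi\|_{-k}\le1$,*
$$\int\big(\|R\varphi\|_{-k}^2+\|R^*\varphi\|_{-k}^2\big)\,dY\le C/\tau.\tag{2.3}$$

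*Proof.* Only $z=it$ with $t$ small needs proof. Since $\nabla c$ is nearly constant,
$$T:=A[c(Y,\kappa)]-it=A(Y)-i\kappa\,\partial_1A(Y)-it+\kappa B,$$
with $B$ small from $\mathcal H^2$ to $L^2$. Now use (1.1) and $\|A(Y)u\|\le C\|Tu\|+C\tau\|u\|$. They give
$$\epsilon\tau\|u\|^2\le-\operatorname{Im}\langle Tu,u\rangle+C\kappa\|Tu\|^2,\tag{2.4}$$
and the same for $T^*$ with the opposite sign. Hence $\|R\|\le C/\tau$. The Sobolev bounds follow by commuting with powers of $A[c(Y,\kappa)]+C$ and interpolating.

Let $\varphi(Y)$ be a compactly supported $L^2$-valued function with bounded $C^1$ norm. Put $F(\kappa)=\int\langle R\varphi,\varphi\rangle\,dY$. By (2.4),
$$\int\big(\|R\varphi\|^2+\|R^*\varphi\|^2\big)\,dY\le C(1+|F|)/\tau .$$
By (2.2), $\partial_\kappa R=-i\partial_1R+R\,O(\omega(\kappa)/\kappa)\,R$, where the middle factor has order two. Integrating the first term by parts gives
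$$|F'|\le C\big(\kappa^{-1/2}+\omega(\kappa)\kappa^{-2}\big)(1+|F|).$$
Since $|F(\kappa_0)|\le C$, Gronwall's inequality bounds $F$.

Apply this to a cutoff in $Y$ times $(A(Y)+C)^{-k/2}\varphi$. We obtain (2.3) for $(A(Y)-i\tau)^{-1}$. By the resolvent identity, $R$ and $R^*$ are bounded operators times $(A(Y)-i\tau)^{-1}$. ∎

Taking $\kappa=0$ gives the Wegner estimate
$$\int\big\langle1_{[-t,t]}(A(Y))\delta,\delta\big\rangle\,dY\le Ct,\qquad0<t\le C.\tag{2.5}$$

Let $\psi(Y)$ be compactly supported, with modulus $\omega$. Put
$$G=\langle R^m\delta,\delta\rangle,\qquad I(z,\kappa)=\int\psi(Y,\kappa)\,G\,dY .$$
The residue of $z^{m-1}(z-\lambda)^{-m}$ at $\lambda$ is $1$, so
$$\int\psi\,\big\langle1_{(-\infty,0]}(A(Y))\delta,\delta\big\rangle\,dY=\frac1\pi\operatorname{Im}\int_\Gamma z^{m-1}I(z,0)\,dz.\tag{2.6}$$
Indeed, (2.5) excludes an atom at $0$. It also justifies Fubini's theorem, because the absolute contour integral is $O\big(\langle\lambda\rangle^{-m}\log(2+|\lambda|^{-1})\big)$.

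A *word* of length $N\ge m$ is an expression
$$\langle RB_1R\cdots B_{N-1}R\,P^\alpha\delta,\delta\rangle,\qquad|\alpha|\le4,$$
where the $B_i=O(\nu_i)$ are differential operators of total order at most $2(N-m)+4$. The product between the two outer resolvents maps $\mathcal H^{-k}$ to $\mathcal H^k$. So Lemma 2.2 and the Cauchy–Schwarz inequality give
$$\int|\text{word}|\,dY\le C\tau^{1-N}\prod\nu_i.\tag{2.7}$$

**Proposition 2.3.** *We have $|I(z,\kappa_0)|\le C$ and $|\partial_\kappa I|\le C\omega(\kappa)\tau^{-m-1}$.*

*Proof.* The first bound is (2.7). For the second, view $G$ as a holomorphic function of $c$, with differential $DG$. We have $\partial_\kappa I=\int(\partial_\kappa+i\partial_1)(\psi G)\,dY$. Use (2.2) and integrate the divergences by parts:
$$\partial_\kappa I=-\sum_j\int\Big(\psi_j^\sharp\,DG[\partial_jc]+\partial_j\psi\,DG[c_j^\sharp]+\psi\,D^2G[\partial_jc,c_j^\sharp]\Big)dY.\tag{2.8}$$
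Each term is a sum of words of length at most $m+2$, with one factor $O(\omega(\kappa))$. Apply (2.7). ∎

## 3. Pilot-model

### 3.1. Framework

Let $\tilde c$ be the mollification of $c$ at a small scale $\varepsilon\ge h$. Fix a small $r_0$. Take an even $\zeta\in C_0^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and put $\beta(x)=x\,\zeta(x/r_0)$. Take an even $\chi\in C_0^\infty(B(0,r_0/2))$ with $\int\chi^2=1$. Assume $\operatorname{supp}\psi\subset B(0,r_0/4)$.

We work on the torus $\mathbb R^d/L\mathbb Z^d$, with $L\in[1,2]$ and $L^2\in2\pi\eta\mathbb Z$. We use the symmetric gauge and magnetic periodic conditions, so that reflection in the origin is a symmetry. Put
$$A^y=A\big[\tilde c(y+\beta(\cdot))\big],\qquad A_{s,x}(Y)=A\big[\tilde c\big(Y+s(\beta(\cdot)-x)\big)\big],\qquad|s|\le1,\quad|x|\le r_0/2.$$
On $B(0,r_0)$, $A^y$ is the mollified operator seen from the point $y$. Also $A_{1,x}(y+x)=A^y$, and $A_{0,x}(Y)$ is frozen at $Y$.

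By (0.1) and (1.1), these families are monotone with modulus $\omega=\vartheta$ when $r_0$ and $\varepsilon$ are small. We keep a general $\omega$ for use in Section 6. The only other regularity needed is that each $(h\partial)^\alpha\tilde c$ has modulus $\omega$.

Let $N_s$ and $S(s,z)$ be the left side of (2.6) and $I(z,0)$ for the family $A_{s,x}$, both integrated against $\chi^2(x)\,dx$. Reflection exchanges $(s,x)$ and $(-s,-x)$. Hence **the $x$-average of $I(z,\kappa)$ is even in $s$**.

### 3.2. Calculations

**Proposition 3.1.** *Let $\rho=\min(h/\tau,1/\mu)$. For $n\le4$ and $\tau\ge h/C_0$,*
$$|\partial_s^n\partial_\kappa I|\le C\omega(\kappa)\tau^{-m-1}(\rho/\kappa)^n,\qquad|\partial_s^nI(z,\kappa_0)|\le Ch^n .$$

*Proof.* Differentiate (2.8). A derivative $\partial_s$ can fall on a coefficient, which costs $1/\kappa$ by (2.2). Or it can fall on a resolvent, which lengthens the word and costs $1/\tau\le1/\kappa$. In both cases it inserts a factor $f=\beta_j(\cdot)-x_j$, which is smooth and vanishes at $x$. We must show that each such factor gains $\rho$.

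If $\rho=h/\tau$, put $Z=f$. If $\rho=1/\mu$, put $Z=K_f$; the difference $f-Z$ is then a first-order operator of size $O(\rho)$. By (1.2) and $\tau\ge h/C_0$, in both cases:

- $[Z,B]=O(\rho\nu)$ for any differential operator $B=O(\nu)$, with no increase of order;
- $[Z,A[c(Y,\kappa)]]=O(\tau\rho)$, so that $[Z,R]=R\,O(\tau\rho)\,R$;
- $ZP^\alpha\delta$ is a combination of the $P^{\alpha'}\delta$, $|\alpha'|\le|\alpha|+1$, with coefficients $O(\rho)$.

Commute the factors $Z$ to the right, one at a time, until they reach $\delta$. Then (2.7) gives the first bound. The second is proved in the same way, since $\rho\le Ch$ at $\kappa=\kappa_0$. ∎

If $\tau<h/C_0$, then $\rho\ge\kappa$. So evenness, Taylor's formula, and Propositions 2.3 and 3.1 give, for all $z\in\Gamma\setminus0$,
$$|S(1,z)-S(0,z)|\le Ch^2+C\int_0^{\kappa_0}\omega(\kappa)\tau^{-m-1}\min(1,\rho/\kappa)^2\,d\kappa.\tag{3.1}$$
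Insert this in (2.6), and use $\int_0^\infty t^{m-1}\tau^{-m-1}dt\le C/\kappa$. We obtain
$$|N_1-N_0|\le C\,\Omega(\omega),\qquad\Omega(\omega)=\int_0^1\omega(\kappa)\min\Big(1,\frac1{\mu\kappa},\frac h{\kappa^2}\Big)^2\frac{d\kappa}\kappa.\tag{3.2}$$
For $\omega=\vartheta$, Proposition 2.3 also gives
$$\int_0^{t_*}t^{m-1}|S(s,it)|\,dt\le C\vartheta(t_*),\qquad t_*\le1.\tag{3.3}$$

**Proposition 3.2.** $\ \big|N_0-h^d\int\psi\,\mathcal N[V]\,dx\big|\le C\big(\eta+\|c-\tilde c\|_\infty\big)$.

*Proof.* The frozen operator on the torus has the Landau levels as eigenvalues, each with multiplicity $L^d(2\pi\eta)^{-r}$. It commutes with the magnetic translations by $2\pi\eta L^{-1}\mathbb Z^d$. Its spectral function on the diagonal is therefore periodic with this fine lattice. Integration against $\chi^2$ returns its mean value times $1+O(\eta)$.

This proves the claim with $\tilde c$ in place of $c$. Replacing $\tilde c$ by $c$ moves the bounded levels by $O(\|c-\tilde c\|_\infty)$, by the min–max principle. Apply (2.5) with $s=0$. ∎

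## 4. Intermediate, strong and very strong magnetic field

### 4.1. Localization

**Proposition 4.1.** *Put $\nu=\eta+\vartheta(\varepsilon)+h\int_0^\varepsilon\bar\vartheta(\kappa)\kappa^{-2}d\kappa$. Then*
$$\big|\operatorname{Tr}\psi\Theta-h^{-d}N_1\big|\le C\nu h^{-d}.$$

*Proof.* A test function is a difference of two squares, so let $\psi=\phi^2$. In our coordinates $\phi\in C^2$. Mollifying $\phi$ at scale $h$ costs $O(h^{2-d})$ by Lemma 1.3, and $h^2\le C_0\eta$. So we may assume $\nabla^2\phi=O(1)$ in $\mathcal B$.

For each $y$, move the origin to $y$ by a magnetic translation, and put $f(x)=\phi(y+x)\chi(x)$. Let $u_n$ be an orthonormal eigenbasis of $A^y$, with eigenvalues $\lambda_n$. Then
$$\operatorname{Tr}\psi\Theta=\int\sum_n\|\Theta fu_n\|^2\,dy,\qquad h^{-d}N_1=\int\sum_{\lambda_n\le0}\|fu_n\|^2\,dy .$$
Put $\Theta_n=\Theta$ if $\lambda_n>0$, and $\Theta_n=1-\Theta$ otherwise. The difference of the two expressions is at most
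$$\int\sum_n\|\Theta_nfu_n\|^2\,dy.\tag{4.1}$$
By the spectral theorem, for every $v$ in the domain of $A$,
$$\|\Theta_nfu_n\|\le\|fu_n-v\|+|\lambda_n|^{-1}\|(A-\lambda_n)v\|.\tag{4.2}$$

Put $\varrho=\tilde b/b=1+O(\nu)$. By (0.1), $\|(A\varrho-\varrho A^y)u\|\le C\nu\|u\|_2$ for $u$ supported in $B(0,r_0)$.

*(a) Eigenvalues $\lambda_n\le1$.* Here $\|u_n\|_3\le C$. For $v=\varrho fu_n$, the two norms on the right of (4.2) are $O(\nu)$ and $O(h+\nu)$. For $v=\varrho K_fu_n$, they are $O(\mu^{-1}+\nu)$ and $O(\nu)$, by (1.2). Hence
$$\|\Theta_nfu_n\|\le C\min\big(1,\nu/|\lambda_n|\big)+C\min\big(\mu^{-1},h/|\lambda_n|\big).$$
Integrating (2.5) over the torus gives $\int\#\{n:|\lambda_n|\le t\}\,dy\le Cth^{-d}$. So these eigenvalues contribute to (4.1) at most
$$Ch^{-d}\int_0^\infty\Big(\min(1,\nu/t)^2+\min(\mu^{-1},h/t)^2\Big)dt\le C(\nu+h/\mu)\,h^{-d}.$$

*(b) Eigenvalues $\lambda_n>1$.* The operator $D=A\varrho f-\varrho fA^y$ has norm $O(h+\nu)$ from $\mathcal H^2$ to $L^2$. Its range is supported in $B=B(0,r_0)$. We have
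$$\Theta\varrho fu_n=(A-\lambda_n)^{-1}\Theta Du_n,\qquad\text{so}\qquad\|\Theta\varrho fu_n\|\le\|\Theta D(A^y)^{-1}u_n\| .$$
The sum of the squares is at most $C(h+\nu)^2\|\Theta1_B\|_{HS}^2$, which is $O(\nu h^{-d})$ by Lemma 1.3. The same lemma lets us replace $\varrho$ by $1$. ∎

### 4.2. Main theorem

Let $G_{s,x}(Y,z)$ denote $G$ for the family $A_{s,x}$ at $\kappa=0$. With $\varepsilon=h$, define
$$\mathcal N_{\mathrm{corr}}(Y)=\frac{h^{-d}}{2\pi}\operatorname{Im}\int_{\Gamma\cap\{|z|\ge1/\mu\}}z^{m-1}\int\chi^2(x)\,\partial_s^2G_{s,x}(Y,z)\big|_{s=0}\,dx\,dz .$$
This density involves only constant-coefficient resolvents and the 2-jet of $\tilde c$ at $Y$.

**Theorem 4.2.** *Let $1\le\mu\le C_0h^{-1}$ and $(\bar l,\bar\sigma)\succeq(2,1)$, and assume* (M).

*(i) We have $\mathsf R\le Ch^{-d}\big(\eta+\Omega(\vartheta)\big)$. In particular,*
$$\mathsf R\le C\mu^{-1}h^{1-d}\quad\text{if }(l,\sigma)\succeq(3,0),\qquad\mathsf R\le Ch^{-d}\big(\eta+\vartheta(\mu^{-1})\big)\quad\text{if }l<2.$$

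*(ii) If $2\le l\le3$, then*
$$\Big|\int\big(e(x,x,0)-\mathcal N[V]-\mathcal N_{\mathrm{corr}}\big)\psi\,dx\Big|\le Ch^{-d}\big(\eta+\vartheta(\mu^{-1})\big).$$

*Proof.* Take $\varepsilon=h$. Then $\nu\le C(\eta+\vartheta(h))$, and $\vartheta(h)$ is bounded both by $C\Omega(\vartheta)$ and by $C\vartheta(\mu^{-1})$. Propositions 4.1 and 3.2, together with (3.2), give the first estimate in (i).

For $\vartheta(\kappa)=\kappa^3$,
$$\Omega\le\int_0^{\mu h}\mu^{-2}\,d\kappa+\int_{\mu h}^\infty h^2\kappa^{-2}\,d\kappa=2\eta .$$
For $l<2$, splitting the integral at $\kappa=1/\mu$ gives $\Omega\le C\vartheta(\mu^{-1})$.

For (ii), the part $|z|\le1/\mu$ of the contour is covered by (3.3). On the rest we estimate $S(1,z)-S(0,z)-\frac12\partial_s^2S(0,z)$. We use Proposition 3.1 with $n=4$ for $\kappa\ge1/\mu$, and with $n=0,2$ for $\kappa\le1/\mu$. After integration in $z$, the result is at most
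$$Ch^4+C\int_{1/\mu}^1\frac{\vartheta(\kappa)}{(\mu\kappa)^4}\frac{d\kappa}\kappa+C\int_0^{1/\mu}\frac{\mu\,\vartheta(\kappa)}{(\mu\kappa)^2}\,d\kappa\le C\vartheta(\mu^{-1}).\qquad∎$$

**Remark 4.3.** The bound $h^{-d}(\eta+\vartheta(\mu^{-1}))$ is that of Theorem 19.4.17. It implies that of Theorem 19.5.13, since $\mu^{-1}\le C(\eta|\log h|)^{1/2}$ in the range of that theorem.

For $2<l<3$ we have $\Omega\le C\mu^{-2}(\mu h)^{-2}\vartheta(\mu h)$. This is the bound for the correction term in Proposition 19.4.15.

For $\mu h\asymp1$ we have $\Omega\le C\eta+C\vartheta\big((\eta|\log h|)^{1/2}\big)$, which gives Theorem 19.6.25. The only exception is $(l,\sigma)=(2,1)$, where $\Omega\asymp\eta\log|\log h|$. There (ii) still gives a relative error $O(\eta)$.

## 5. Weak magnetic field

### 5.1. Dilation

Let $\mu\le Ch^{-1/2}$ and $V(0)<0$. Take $\varepsilon=K^2\mu h|\log h|$, with $K$ large. At energy scales above $\varepsilon$, dilations provide a second monotone family.

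**Proposition 5.1.** *For $\varepsilon\le t\le h^{1/8}$ and $s\in\{0,1\}$,*
$$t^m|G_{s,x}(Y,it)|\le C\big(t^M+\mu^{-M}\vartheta(\varepsilon)+h^2\big).$$

*Proof.* Move $x$ to the origin. Put
$$L_t=Kh|\log h|/t\le1/(K\mu),\qquad\beta_t(x')=x'\,\zeta(x'/L_t).$$
On $\mathbb R^d$, with $P=hD$ and $\theta$ small, let $A_\theta$ have the coefficients
$$\big(\tilde b,\ e^{2\theta}\tilde\gamma,\ \tilde V\big)\ \text{ evaluated at }\ Y+se^{-\theta}\beta_t(x'),\qquad a_j=\mu e^{-2\theta}V_j(\beta_t(x')).$$
On $B(0,L_t)$, this is $A_{s,x}(Y)$ written in the coordinate dilated by $e^\theta$.

Conjugation by $\exp(\epsilon t\langle x'/h\rangle)$ changes $A_\theta$ by $O(\epsilon t)$, and so preserves the resolvent bound $C/t$. Hence $u=(A_\theta-it)^{-m}\delta$ is $O(t^{-m}h^{\epsilon K/3})$ in $\mathcal H^{2m-k}$ outside $B(0,L_t/2)$.

Cut $u$ off to $B(0,L_t)$ and undo the dilation. The result solves $(A_{s,x}(Y)-it)^mv=\delta$, up to normalization and an error of that size in $\mathcal H^{-k}$. For large $K$ we get
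$$G_{s,x}(Y,it)=e^{d\theta}G_\theta+O(h^2),\tag{5.1}$$
where $G_\theta$ is $G$ for $A_\theta$.

We have $a=O(1/K)$, and $\partial_\theta A_\theta$ is close to $2(A_\theta-V(0))$. Since $V(0)<0$, the family satisfies (1.1).

By the chain rule and interpolation, the $C^M$ norm in $\theta$ of $u(Y+se^{-\theta}\beta_t)$ is at most $C(\|u\|_\infty+L_t^M\|\nabla^Mu\|_\infty)$. Apply this to $\tilde c$, and to its smooth part at scale $L_t\kappa$. The family is then monotone with modulus
$$\kappa^M+\min\big(\vartheta(L_t\kappa),\ \vartheta(\varepsilon)(L_t\kappa/\varepsilon)^M\big).$$
Average (5.1) over $\theta$ with a smooth weight, and apply Proposition 2.3. This gives
$$t^m|G_{s,x}|\le C\big(t^M+\vartheta(\varepsilon)(L_tt/\varepsilon)^M+h^2\big),$$
and $L_tt/\varepsilon=1/(K\mu)$. ∎

### 5.2. Main theorem

**Theorem 5.2.** *Let $1\le\mu\le Ch^{-1/2}$ and $V(\bar x)<0$, and assume* (M). *Then*
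$$\mathsf R\le C\mu^{-1}h^{1-d}+C(\mu h)^l|\log h|^{l-\sigma}h^{-d}.$$

*Proof.* In Proposition 4.1 we have $\nu\le C(\eta+\vartheta(\varepsilon))$. By Proposition 3.2, it remains to bound $N_1-N_0$ by the same quantity. Split the contour in (2.6) into three parts, and recall that $\eta\ge\epsilon h^{3/2}$.

- The part $t\le\varepsilon$ contributes $O(\vartheta(\varepsilon))$, by (3.3).
- The part $\varepsilon\le t\le h^{1/8}$ contributes at most $Ch^{3/2}+C\mu^{-M}\vartheta(\varepsilon)|\log h|$, by Proposition 5.1. This is $O(\eta)$, because $\vartheta(\varepsilon)\le C\mu h/|\log h|$.
- For $t\ge h^{1/8}$, estimate (3.1) and $\vartheta(\kappa)\le C\kappa$ give $t^m|S(1,z)-S(0,z)|\le Ch^2t^{-3}|\log h|$. This part contributes $O(h^{13/8}|\log h|)=O(\eta)$. ∎

This contains Theorem 19.2.16.

## 6. Superstrong magnetic field

### 6.1. Framework

Let $\hbar=\mu h\ge C_0$ and $(\bar l,\bar\sigma)\succeq(2,1)$. Now $A$ denotes the Schrödinger–Pauli operator, obtained by subtracting $\hbar E_\alpha(x)$ for a fixed $\alpha$. The levels in $\mathcal N[V]$ are shifted accordingly. As in [1], we assume that at $\bar x$
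$$E_{\alpha'}\ne E_\alpha\quad\text{for all }\alpha'\ne\alpha,\qquad|V|+|\nabla V|\ne0.\tag{6.1}$$
Use the coordinates of Proposition 1.2, with $\partial_1V(0)>0$ if $V(0)=0$.

Put $\varsigma=\eta^{1/2}$ and $p=\hbar^{-1/2}P$. Then $p$ is the momentum for the parameters $(1/\varsigma,\varsigma)$ in place of $(\mu,h)$, and all norms now refer to these parameters. In this section $c=(b,\gamma)$, and tildes denote mollification at scale $\varsigma$. We have
$$A=\hbar H[c]+V,\qquad H[c]=b\,p\cdot\gamma p\,b-E_\alpha(c).$$
Here $E_\alpha$ is analytic in $c$, because it is a simple eigenvalue. Finally, put
$$\Omega_n(\vartheta)=\int_0^1\vartheta(\kappa)\min(1,\varsigma/\kappa)^n\,\frac{d\kappa}\kappa .$$

### 6.2. The Landau band

**Proposition 6.1.** *There is a real expression $w[c]$, linear in $\nabla^2c$ and $\nabla c\otimes\nabla c$ with coefficients smooth in $c$, with the following property. Let $c$ be close to $c(0)$ in $\mathcal B$, and let $\varsigma^4\nabla^4c=O(\nu_0)$ in $\mathcal B$, with $\nu_0\le1$. Then the spectrum of*
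$$H'=H[c]-\eta\,w[c]$$
*in a fixed neighbourhood of $0$ lies in $[-C\nu_0,C\nu_0]$.*

*Proof.* It suffices to work on $\mathbb R^d$, since the spectrum on the torus is contained in that of the periodic extension.

The guiding centres $q=x-\varsigma J^{-1}p$ commute with $p$, and their mutual commutators are $i\eta J^{-1}$. So $L^2(\mathbb R^d)=L^2(\mathbb R^r)\otimes L^2(\mathbb R^r)$, and $H[c]$ is the $\eta$-Weyl quantization in $q$ of an operator-valued symbol. Taylor expansion of $c(q+\varsigma J^{-1}p)$ writes this symbol as $\sum\varsigma^nH_n(q)$. Each $H_n$ is a polynomial in $p$ of parity $(-1)^n$, and contains $n$ derivatives of $c$.

The oscillator $H_0(q)$ has a one-dimensional kernel. It is spanned by a unit Schwartz vector $\phi_0(q)$, which has definite parity and depends smoothly on $c(q)$.

We solve
$$(H-\eta w)\,\#\,\sum_{n\le3}\varsigma^n\phi_n=0$$
formally through order $\varsigma^3$. The equation of order $n$ is $H_0\phi_n=g_n$, where $g_n$ involves only the earlier $\phi_j$ and $w$. It is solvable if $g_n\perp\phi_0$. The Moyal product is a series in $\varsigma^2$, so for $n=1,3$ this holds by parity. For $n=2$, the term $w\phi_0$ occurs in $g_2$, and the condition defines $w$.

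We use two facts about the operator-valued Weyl calculus [11, Appendix A], after rescaling the Planck constant to $1$.

- The norm of a quantization is bounded by finitely many derivatives of its symbol.
- The remainder after $N$ terms of a Moyal product is bounded, with its derivatives, by products of derivatives of order $\ge N$ of the two factors.

All our remainders are therefore bounded by products $\prod\varsigma^{n_i}\|\nabla^{n_i}c\|_\infty$ with $\sum n_i\ge4$. By interpolation, $\varsigma^n\|\nabla^nc\|_\infty\le C\nu_0^{n/4}$ for $n\le4$. Thus $T=\operatorname{Op}(\sum\varsigma^n\phi_n)$ satisfies $\|H'T\|\le C\nu_0$. The imaginary part of $T^*H'T$, for smooth $c$ and $\varsigma\to0$, shows that $w$ is real.

For constant $c$, $TT^*$ projects onto $\ker H'$. So $\|u\|_2\le C(\|H'u\|+\|T^*u\|)$, and this persists for nearby $c$. Let $u$ be an approximate unit eigenvector with small eigenvalue $\lambda$. Then $\|T^*u\|\ge\epsilon$, while $|\lambda|\,\|T^*u\|\le\|H'T\|+o(1)$. ∎

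The proposition applies to $\tilde c(y+\beta(\cdot))$, with $\nu_0=\Omega_4(\bar\vartheta)$.

Let $w_\kappa$ be $w$ computed from the mollification of $c$ at scale $\kappa$. By Leibniz' rule,
$$\|\partial^\alpha(w_\kappa-w_{2\kappa})\|_\infty\le C\bar\vartheta(\kappa)\kappa^{-2-|\alpha|}.\tag{6.2}$$
Put $\varepsilon=\varsigma$ if $\bar l>3$, and $\varepsilon=\max(\varsigma,h^2)$ otherwise. Then $h^2\sum_{\kappa\ge\varepsilon}\bar\vartheta(\kappa)\kappa^{-3}\to0$ as $h\to0$, where the sum is over dyadic $\kappa\le1$.

### 6.3. Main theorem

**Theorem 6.2.** *Assume* (6.1), *and let $\mu h\ge C_0$ with $C_0$ large. Then*
$$\Big|\int\big(e(x,x,0)-\mathcal N[V+h^2w_\varepsilon]\big)\psi\,dx\Big|\le C\mu^rh^{-r}\nu,$$
$$\nu=\eta+\Omega_2(\vartheta)+\mu h\,\Omega_4(\bar\vartheta)+h^2\int_\varsigma^\varepsilon\bar\vartheta(\kappa)\kappa^{-3}d\kappa .$$
*The last term vanishes if $\bar l>3$ or $\mu\le h^{-3}$. For $C^5$ coefficients the remainder is $O(\mu^{r-1}h^{1-r})$.*

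*Proof.* *(a) The model.* Fix a large constant $\hbar_0\le C_0$, and put
$$A_0=\hbar_0H[\tilde c(y+\beta)]+(\tilde V+h^2w_\varepsilon)(y+\beta).$$
This is a pilot-model with parameters $(1/\varsigma,\varsigma)$.

Its frozen operator at $0$, without the small term $h^2w_\varepsilon$, is invertible if $V(0)\ne0$, and then (1.1) is trivial. If $V(0)=0$, then $\partial_1H[c(Y)]$ compressed to $\ker H[c(0)]$ vanishes, by the Feynman–Hellmann formula. So (1.1) follows from $\partial_1V(0)>0$.

By (6.2), $h^2w_\varepsilon$ is small together with its gradient, and the family is monotone with modulus
$$\vartheta(\kappa)+h^2\sum_{\kappa'\ge\varepsilon}\bar\vartheta(\kappa')\,\kappa'^{-2}\min(1,\kappa/\kappa')^M .$$
For this modulus, $\Omega\le C\nu$. The frozen levels of $A_0$ have the same signs as those counted in $\mathcal N[V+h^2w_\varepsilon]$. So (3.2) and Proposition 3.2 give the required asymptotics for the model.

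It remains to bound (4.1) by $C\nu\varsigma^{-d}$, where the $u_n$ are now the eigenfunctions of $A_0$. Note that Lemma 1.3 applies to $A/\hbar$.

*(b) Projectors.* Let $H'$ be as in Proposition 6.1 for $\tilde c(y+\beta)$. Write
$$A_0=\hbar_0H'+U,\qquad A_1=\hbar_1H'+U,\qquad\hbar_1=\hbar,$$
where the first equation defines $U$. Then $|U|\le\sup|V|+1$, and $\nabla U=O(1)$ in $\mathcal B$. Since $\hbar\eta=h^2$, estimates (0.1) and (6.2) give
$$\|(A\varrho-\varrho A_1)u\|\le C\nu\|u\|_2\qquad\text{for }u\text{ supported in }B(0,r_0).$$

For $0\le s\le1/\hbar_0$, fixed gaps split the spectrum of $H'+sU$ into a lower part, a band near $0$, and an upper part. Denote the spectral projectors of $H'$ by $\Pi^-,\Pi,\Pi^+$. Denote those of $A_j$ by $\Pi_j^-,\Pi_j,\Pi_j^+$.

On contours through the gaps, the resolvent $R$ of $H'+sU$ commutes with $U$ and $f$ up to $O(\varsigma)$. Since $\oint R^2dz=0$, we get $\oint RUR\,dz=O(\varsigma)$. Integrating in $s$, we obtain for each of the three projectors
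$$\|\Pi_j^\bullet-\Pi^\bullet\|_{L^2\to\mathcal H^2}\le C\varsigma/\hbar_j,\qquad\|[\Pi^\bullet,f]\|\le C\varsigma.\tag{6.3}$$

*(c) The band.* Let $u_n\in\operatorname{Ran}\Pi_0$, and put $v=\Pi_1fu_n$. Then $v=fu_n+O(\varsigma)$, and $U$ cancels in
$$(A_1-\lambda_n)v=\Pi_1\big(\hbar H'f-\hbar_0fH'\big)u_n .$$
Insert $1=\Pi+(1-\Pi)$ next to $H'$. The terms with $\Pi$ are $O(\hbar\,\Omega_4(\bar\vartheta))$, by Proposition 6.1. The other terms are
$$\big(\hbar\,\Pi_1H'(1-\Pi)\big)\big((1-\Pi)fu_n\big)\qquad\text{and}\qquad\big(\Pi_1f(1-\Pi)\big)\big(\hbar_0(1-\Pi)H'u_n\big).$$
By (6.3), each is a product of two factors $O(\varsigma)$. Hence $(A_1-\lambda_n)v=O(\nu)$.

Take $f_1\in C_0^\infty(B(0,r_0))$ equal to $1$ near $\operatorname{supp}f$. Commuting nested cutoffs through the resolvent gains a factor $\varsigma$ each time. So $[A_1,f_1]v=O(\hbar\varsigma^5)=O(\eta)$. Applying (4.2) to $\varrho f_1v$ gives
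$$\|\Theta_nfu_n\|\le C\varsigma+C\min(1,\nu/|\lambda_n|).$$
By (2.5), the band contributes $O(\nu\varsigma^{-d})$ to (4.1).

*(d) The other eigenfunctions.* They contribute
$$\|\Theta f\Pi_0^+\|_{HS}^2+\|(1-\Theta)f\Pi_0^-\|_{HS}^2 .$$
Both $\Pi_j^-$ have rank $O(\varsigma^{-d})$. So, by (6.3) and Lemma 1.3, replacing $\Pi_0^\pm$ by $\Pi_1^\pm$ changes each norm by $O(\varsigma^{1-d/2})$.

On the ranges of $\Pi_1^\pm$, the eigenvalues of $A_1/\hbar$ stay away from $0$. Apply the proof of Proposition 4.1 to $A/\hbar$ and $A_1/\hbar$: use part (b) for the upper range, and (4.2) with $v=\varrho fu$ for the lower one. Both squared norms are then $O((\varsigma+\nu)^2\varsigma^{-d})=O(\nu\varsigma^{-d})$. ∎

**Remark 6.3.** (i) Let $\mu\le h^{-3}$, and put $\varepsilon_1=(\eta|\log\mu|)^{1/2}$. Unless $(l,\sigma)=(2,1)$,
$$\nu\le C\big(\eta+\vartheta(\varepsilon_1)+\mu h\,\bar\vartheta(\varepsilon_1)\big).$$
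This is the relative remainder of Theorem 19.6.26.

That theorem linearizes $\mathcal N[V+h^2w]$ in $h^2w$. On lines transversal to $\{V=0\}$, the zero of the potential moves by $\xi=O(h^2\|w\|_\infty)$. So linearization costs
$$O\big(\xi^2+\vartheta(\xi)+h^2\xi\,\|\nabla w\|_\infty\big),$$
which is within the same remainder by (6.2). Also $w=O(1)$, except that (6.2) gives only $w=O(\log|\log\mu|)$ when $(\bar l,\bar\sigma)=(2,1)$.

(ii) For $\mu\gg h^{-3}$ one cannot linearize, even for smooth coefficients. A flat metric and a constant field, written in curvilinear coordinates, already give $w\ne0$. Take $\psi$ vanishing to first order on $\{V=0\}$. The linearized correction is then zero, while the true one has relative size $h^4\gg\eta$.

(iii) Suppose the Pauli term of [1] belongs to $C^{\bar l,\bar\sigma}$ and cancels no Landau level at $\bar x$. Then (M) holds trivially for $A/\hbar$, and Theorem 4.2 applies to it with parameters $(1/\varsigma,\varsigma)$.

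## Bibliography

1. V. Ivrii, *Multidimensional magnetic Schrödinger operator. I. Full-rank case*, arXiv:math/0510327.
2. V. Ivrii, *Microlocal Analysis, Sharp Spectral Asymptotics and Applications*, Springer, 2019, Chapter 19.
3. M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.
4. M. Assal, M. Dimassi, S. Fujiié, *Semiclassical trace formula and spectral shift function for systems via a stationary approach*, arXiv:1702.07880.
5. M. Dimassi, A. T. Duong, *Trace asymptotics formula for the Schrödinger operators with constant magnetic fields*, arXiv:1302.4074.
6. S. Mikkelsen, *Sharp semiclassical spectral asymptotics for local magnetic Schrödinger operators on $\mathbb R^d$ without full regularity*, arXiv:2309.03716.
7. E. Mourre, *Absence of singular continuous spectrum for certain self-adjoint operators*, Comm. Math. Phys. 78 (1981).
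8. J.-M. Combes, P. Hislop, E. Mourre, *Spectral averaging, perturbation of singular spectra, and localization*, Trans. Amer. Math. Soc. 348 (1996).
9. E. Dyn'kin, *The pseudoanalytic extension*, J. Anal. Math. 60 (1993).
10. S. Bandyopadhyay, B. Dacorogna, *On the pullback equation $\varphi^*(g)=f$*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009).
11. S. Teufel, *Adiabatic Perturbation Theory in Quantum Dynamics*, Lecture Notes in Math. 1821, Springer, 2003.
12. V. Guillemin, A. Uribe, *The Laplace operator on the $n$-th tensor power of a line bundle: eigenvalues which are uniformly bounded in $n$*, Asymptotic Anal. 1 (1988).
13. L. Charles, *On the spectrum of non degenerate magnetic Laplacian*, arXiv:2109.05508.
14. L. Hörmander, *The boundary problems of physical geodesy*, Arch. Rational Mech. Anal. 62 (1976).
15. T. Kato, *Schrödinger operators with singular potentials*, Israel J. Math. 13 (1972).
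16. J. Moser, *A Harnack inequality for parabolic differential equations*, Comm. Pure Appl. Math. 17 (1964).
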